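\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sw}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Separator Theorem\\ for Planar Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolicity quantifies how much the metric of a graph resembles that of a tree. Kisfaludi-Bak, Masa\v{r}\'ikov\'a, van Leeuwen, Walczak, and W\k{e}grzycki proved that every connected planar $\delta$-hyperbolic graph can be separated either by one short geodesic path, with constant balance, or by one geodesic cycle of length $\Oh(\delta)$, with balance $2^{-\Oh(\delta)}/\log n$.

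We give a short, self-contained proof of their theorem, including its algorithmic part. It starts from a Lipton--Tarjan fundamental cycle and relies on breadth-first search and a parity argument. It needs no treewidth bound, no distance oracle, and no reduction to $2$-connected graphs. The bounds also improve: the size of the path drops from $\Oh(\delta^2\log n)$ to $\Oh(\delta\log n)$, and the running time from $\Oh(\delta^2n\log^4n)$ to $\Oh(n\log n+\delta^2n)$.
\end{abstract}

\section{Introduction}

Trees have separators consisting of a single vertex, and graphs that resemble trees can be expected to have good separators too. Gromov's hyperbolicity~\cite{Gromov} measures this resemblance in terms of distances. A connected graph $G$ is \emph{$\delta$-hyperbolic} if all vertices $w,x,y,z$ satisfy
\[
\dist(w,x)+\dist(y,z)\le\max\{\dist(w,y)+\dist(x,z),\ \dist(w,z)+\dist(x,y)\}+2\delta .
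\]
This condition alone gives no small separators, since complete graphs satisfy it with $\delta=0$. Together with planarity it does. Results of Chepoi et al.~\cite{Chepoi} and of Dieng and Gavoille~\cite{DG} imply that planar $\delta$-hyperbolic graphs on $n$ vertices have treewidth $\Oh(\delta\log n)$. MacManus and Miraftab~\cite{MM} recently obtained separators of logarithmic size for all subgraphs of such graphs.

These results control only the size of a separator. For recursive algorithms its shape matters as well, because an arbitrary cut can destroy hyperbolicity. Kisfaludi-Bak, Masa\v{r}\'ikov\'a, van Leeuwen, Walczak, and W\k{e}grzycki~\cite{KMLWW} showed that one can always cut along a single geodesic path or cycle, which preserves it. From this they derived fast approximation schemes for \textsc{Maximum Independent Set} and the \textsc{Traveling Salesperson} problem.

\subsection{Main Contribution: A Simpler Proof}

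A set $Z$ of vertices of an $n$-vertex graph $G$ is a \emph{separator of balance $\alpha$} if no component of $G-Z$ has more than $(1-\alpha)n$ vertices. A path or cycle in $G$ is \emph{geodesic} if distances measured along it agree with distances in $G$. As in~\cite{KMLWW}, a single vertex counts as a path, we take $\delta\ge1$, and $\delta$ is part of the input (Remark~\ref{rem:delta} removes the last assumption).

\begin{theorem}\label{thm:main}
Given a connected planar $\delta$-hyperbolic graph $G$ with $n\ge2$ vertices, one can find one of the following in $\Oh(n\log n+\delta^2n)$ time:
\begin{enumerate}[label=(\roman*),nosep]
\item a geodesic path separator $X$ with $|X|=\Oh(\delta\log n)$ and balance $1/24$, or
\item a geodesic cycle separator $Y$ with $|Y|=\Oh(\delta)$ and balance $2^{-\Oh(\delta)}/\log n$.
\end{enumerate}
\end{theorem}

This implies Theorem~1.1 of~\cite{KMLWW}, which has $|X|=\Oh(\delta^2\log n)$ and running time $\Oh(\delta^2n\log^4n)$. Our bound on $|X|$ matches the lower bound $\Omega(\delta\log n)$ indicated in~\cite[Section~2.1]{KMLWW}.

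\paragraph{Comparison with the original proof.}
We know of no proof other than the original one. It repeatedly fills long faces with short cycles and then treats three outcomes. One outcome requires turning a separator obtained from the treewidth bound into a cycle. Another requires an isoperimetric inequality for greedy fillings. A gadget construction handles cut vertices, and the running time relies on Thorup's distance oracle~\cite{Thorup} and on a treewidth approximation algorithm. None of these ingredients appears below. We use only textbook facts about plane graphs, listed in Section~\ref{sec:prelim}.

\paragraph{Ideas taken from earlier work.}
The balanced fundamental cycle is due to Lipton and Tarjan~\cite{LT}. Shortening such a cycle with the help of breadth-first levels is the pattern of algorithms for cycle separators of size $\Oh(\sqrt n)$, which go back to Miller~\cite{Miller}. The version of Har-Peled and Nayyeri~\cite{HN} is the closest to ours in outline. Triangulations that preserve levels are familiar from layered separators, see~\cite{Duj}. The estimate in Lemma~\ref{lem:close} is the one behind Gromov's tree approximation~\cite{Gromov}, and was applied to breadth-first layerings in~\cite{Chepoi}. Lemma~\ref{lem:across} is in the spirit of Thomassen's fundamental cycle method~\cite{Thomassen}. In Lemma~\ref{lem:cycle}, the first phase is Dehn's classical shortening argument (see~\cite[Chapter~III.H]{BH}), which also underlies the greedy fillings of~\cite{KMLWW}, and the second phase is the halving idea of~\cite[Section~4.3]{KMLWW}. All of these steps are proved here. Our contribution is Lemma~\ref{lem:walk} and the observation that it reduces the theorem to these elementary steps.

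\subsection{Organization}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} provides the tools, and Section~\ref{sec:sep} proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on what remains open.

\section{Overview of Main Ideas and Techniques}\label{sec:overview}

We triangulate $G$ by adding \emph{chords}, chosen so that the ends of each chord are at distance $\Oh(\delta\log n)$ in $G$. To every closed walk we assign a \emph{split weight}, which for a cycle is the weight of its lighter side. The split weight is subadditive modulo~$2$. Thus, when a heavy closed walk is cut into a few pieces, one piece is still heavy, however the pieces cross themselves or each other.

The main step finds a heavy closed walk of length $\Oh(\delta\log n)$ with at most one chord. The Lipton--Tarjan cycle is heavy and has at most one chord, but it may be long. Its two branches stay close to each other, so we can cut it into a bottom piece, a short middle piece, and a top piece. If the middle piece is heavy, we take it. Otherwise our choice of cuts makes both other pieces heavy. A second breadth-first search, started halfway between them, then yields a short fundamental cycle that separates them, and this cycle is heavy.

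Finally, we cut the walk along a shortest path between the ends of its chord. If the piece with the chord is heavy, this path is the separator. If not, the other piece is a heavy closed walk in $G$ itself, and shortcuts reduce it to a geodesic cycle.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a simple connected planar $\delta$-hyperbolic graph on $n$ vertices, and $\dist$ always denotes distance in $G$. By rounding up we make $\delta$ a positive integer. We assume $n\ge12$, since otherwise any single vertex satisfies Theorem~\ref{thm:main}(i). Logarithms are binary, and we set
\[
D=3\delta\lceil\log n\rceil .
\]

\subparagraph*{Hyperbolicity.}
Fix a root $r\in V(G)$ and call $h(x)=\dist(r,x)$ the \emph{level} of $x$. We need hyperbolicity only in the form
\begin{equation}\label{eq:four}
h(x)+\dist(y,z)\le\max\{h(y)+\dist(x,z),\ h(z)+\dist(x,y)\}+2\delta .
\end{equation}

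\subparagraph*{Plane graphs.}
We embed $G$ in the sphere, which takes linear time~\cite{HT}. The following facts hold for every connected plane multigraph, where loops and pairs of parallel edges count as cycles; see~\cite{KM}. Each face is an open disk bounded by a closed walk, and each cycle has two sides. If $T$ is a spanning tree, then the duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph. For an edge $e\notin T$, the two components of $T^*-e^*$ consist of the faces on the two sides of the \emph{fundamental cycle} of $e$, the unique cycle in $T+e$.

\subparagraph*{Closed walks.}
For closed walks, $W\equiv W_1+\dots+W_k$ means that every edge is traversed equally often, modulo~$2$, on the two sides of this relation. Suppose that two positions on $W$, occupied by $y$ and $z$, divide it into two subwalks. To \emph{cut $W$ at $y,z$} is to close each subwalk with the same shortest $y$--$z$ path in $G$. The resulting closed walks satisfy $W\equiv W_1+W_2$.

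\section{Structures in Planar Hyperbolic Graphs}\label{sec:structure}

\subsection{Levels and Chords}

\begin{lemma}\label{lem:tri}
In $\Oh(n)$ time, $G$ can be extended by new edges to a plane multigraph $H$ in which every face has length $3$ and every edge $xy$ has the following properties:
\begin{enumerate}[label=(\alph*),nosep]
\item $|h(x)-h(y)|\le1$;
\item $G$ contains an $x$--$y$ walk with no vertex below level $\min\{h(x),h(y)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of $G$ satisfy (a) and (b), and its faces have length at least $3$. While some face has length at least $4$, choose a corner $y$ of highest level on its boundary walk, and let $x$ and $z$ be the neighboring corners. Draw an edge $xz$ inside the face, cutting off the triangle $xyz$. (The edge may be a loop or parallel to another edge.) Both $h(x)$ and $h(z)$ lie in $\{h(y)-1,h(y)\}$, which gives (a) for $xz$. Concatenating the walks for $xy$ and $yz$ gives (b). For the running time, bucket-sort all corners by level and process them from the top down.
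\end{proof}

We fix this multigraph $H$ and call its new edges \emph{chords}. By Euler's formula, $H$ has $\Oh(n)$ edges.

\begin{lemma}\label{lem:close}
Suppose that $H$ contains an $x$--$y$ walk with no vertex below level $j$, and that $h(x)+h(y)\le2j+1$. Then $\dist(x,y)\le D$. In particular, this bound holds for every edge $xy$ of $H$.
\end{lemma}

\begin{proof}
By (b), $G$ contains an $x$--$y$ path $P$ with no vertex below level $j$. Put $g(a,b)=\dist(a,b)-h(a)-h(b)$. Subtracting the three levels from both sides of~\eqref{eq:four} shows that all vertices $a,b,c$ satisfy
\[
g(a,c)\le\max\{g(a,b),g(b,c)\}+2\delta .
\]
Equal or consecutive vertices of $P$ have $g\le1-2j$. By halving and induction on $t$, the ends of a subpath with at most $2^t$ edges have $g\le1-2j+2\delta t$. Hence
\[
\dist(x,y)\le h(x)+h(y)+1-2j+2\delta\lceil\log n\rceil\le2+2\delta\lceil\log n\rceil\le D.
\]
For an edge $xy$, take $j=\min\{h(x),h(y)\}$ and use (a).
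\end{proof}

\subsection{The Split Weight of a Closed Walk}

Assign each vertex to one incident face of $H$. The \emph{weight} of a face is the number of vertices assigned to it. Each face has weight at most $3$, and the total weight is $n$.

Let $W$ be a closed walk in $H$. The edges that it traverses an odd number of times form an edge-disjoint union of cycles. So the faces can be colored with two colors such that the color changes across exactly these edges. This coloring is unique up to exchanging the colors. The \emph{split weight} $\sw W$ is the weight of the lighter color class. All closed walks that we evaluate have length $\Oh(n)$, so one traversal of the dual graph computes $\sw W$ in $\Oh(n)$ time.

\begin{lemma}\label{lem:split}
Let $W$ be a closed walk in $H$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $W\equiv W_1+\dots+W_k$, then $\sw W\le\sw{W_1}+\dots+\sw{W_k}$.
\item $V(W)$ is a separator of $G$ of balance $\sw W/n$.
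\item If a cycle $Z$ of $H$ is vertex-disjoint from $W$, then the side of $Z$ that contains $W$ has weight at least $\sw W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The symmetric difference of the lighter classes of $W_1,\dots,W_k$ is a color class of $W$.

(ii) All faces incident to the vertices of one component of $G-V(W)$ have the same color, and each color class has weight at most $n-\sw W$.

(iii) The other side of $Z$ is a connected region that avoids $W$, so all its faces have one color. The class of the opposite color therefore lies on the same side as $W$.
\end{proof}

\subsection{From Closed Walks to Geodesic Cycles}

\begin{lemma}\label{lem:cycle}
Let $W$ be a closed walk in $G$ of length $\ell=\Oh(n)$ with $\sw W>0$. In $\Oh((\ell/\delta+\delta^2)n)$ time one can find a geodesic cycle $Y$ of $G$ with
\[
|Y|\le11\delta\qquad\text{and}\qquad\sw Y\ge\frac{\sw W}{2^{11\delta}(\ell/\delta+1)} .
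\]
\end{lemma}

\begin{proof}
\emph{First phase.} While the current walk is longer than $6\delta$, let $x$ be a vertex of highest level on it. Let $y$ and $z$ be the vertices $3\delta$ steps before and after an occurrence of $x$. The right side of~\eqref{eq:four} is at most $h(x)+3\delta+2\delta$, so $\dist(y,z)\le5\delta$. Cut the walk at $y,z$. Set aside the piece through this occurrence of $x$, which has length at most $11\delta$. Continue with the other piece, which is shorter than the current walk by at least $\delta$.

Including the final walk, this expresses $W$ as a sum of at most $\ell/\delta+1$ closed walks of length at most $11\delta$. By Lemma~\ref{lem:split}(i), one of them has split weight at least $\sw W/(\ell/\delta+1)$. We keep that one.

\emph{Second phase.} While two positions $y,z$ divide the current walk into subwalks that are both longer than $\dist(y,z)$, cut it at $y,z$ and keep the piece of larger split weight. The length decreases, and by Lemma~\ref{lem:split}(i) we retain at least half of the split weight. After at most $11\delta$ rounds we reach a closed walk $Y$ without such a pair. Then $Y$ repeats no vertex, and distances along $Y$ agree with those in $G$. Since $\sw Y>0$, it is neither a single vertex nor one edge traversed twice. So it is a geodesic cycle.

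A round of the first phase takes $\Oh(n)$ time. A round of the second takes $\Oh(\delta n)$ time, using a breadth-first search from each vertex of the walk.
\end{proof}

\section{Finding the Separator}\label{sec:sep}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:walk}
In $\Oh(n\log n)$ time one can find a closed walk $W$ in $H$ that has length at most $11D$, takes at most one step along a chord, and satisfies $\sw W\ge n/12$.
\end{lemma}

We prove it by the following procedure.

\subparagraph*{A heavy fundamental cycle.}
Let $T$ be a breadth-first search tree of $G$ rooted at $r$, viewed as a spanning tree of $H$. The dual tree $T^*$ has maximum degree at most $3$. Take a centroid of $T^*$, that is, a node whose removal leaves components of weight at most $n/2$. The heaviest component has weight at least $(n-3)/3\ge n/4$. Let $e=uv$ be the edge of $H$ dual to the edge that joins this component to the centroid. Name its ends so that $m:=h(u)\le h(v)\le m+1$.

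Let $C$ be the closed walk that follows $T$ from $r$ to $u$, traverses $e$, and follows $T$ from $v$ back to $r$. Modulo~$2$ it equals the fundamental cycle of $e$, so
\[
\sw C\ge n/4 .
\]

\subparagraph*{Cutting it into three pieces.}
For $0\le j\le m$, let $u_j$ and $v_j$ be the ancestors of $u$ and $v$ at level $j$. The part of $C$ from $u_j$ through $e$ to $v_j$ has no vertex below level $j$. By Lemma~\ref{lem:close}, a shortest $u_j$--$v_j$ path $R_j$ in $G$ has length at most $D$. Cutting $C$ at $u_j,v_j$ along $R_j$ gives a lower walk $L_j$, which contains $r$, and an upper walk $U_j$, which contains $u$. Each vertex of $R_j$ is within distance $D/2$ of an end of $R_j$, so
\begin{equation}\label{eq:levels}
h\le j+D/2\ \text{ on }L_j,\qquad h\ge j-D/2\ \text{ on }U_j .
\end{equation}
For $j>m$, let $L_j=C$ and let $U_j$ be a trivial walk.

We have $\sw{L_0}=0$ and $\sw{L_{m+1}}\ge n/4$. Bisection, which needs no monotonicity, finds in $\Oh(n\log n)$ time an index $j\in\{1,\dots,m+1\}$ with
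\[
\sw{L_{j-1}}<n/12\le\sw{L_j}.
\]
Put $k=j+4D$. If $k\le m$, let $M$ be the closed walk formed by $R_{j-1}$, $R_k$, and the tree paths from $u_{j-1}$ to $u_k$ and from $v_{j-1}$ to $v_k$. If $k>m$, let $M=U_{j-1}$. In both cases $M$ has length at most $2D+2(4D+1)\le11D$, it takes at most one step along a chord, and
\[
C\equiv L_{j-1}+M+U_k .
\]
By Lemma~\ref{lem:split}(i), $\sw M+\sw{U_k}>n/4-n/12=n/6$. This leaves two possibilities.
\begin{itemize}
\item[] \textbf{Outcome 1:} $\sw M\ge n/12$.
\item[] \textbf{Outcome 2:} $\sw{U_k}\ge n/12$, and in particular $k\le m$.
\end{itemize}
In Outcome~1 we return $W=M$.

\subsection{Outcome 2}

Now $L_j$ and $U_k$ are both heavy, and we separate one from the other.

\begin{lemma}\label{lem:across}
Let $u$ be a vertex and $i$ an integer with $D<i<h(u)-D$. In $\Oh(n)$ time one can find a cycle $Z$ of $H$, of length at most $2D+1$ and with at most one chord, such that all its levels lie in $[i-D,i+D]$ and $r$ and $u$ lie on different sides of it.
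\end{lemma}

\begin{proof}
Let $c$ be the vertex at level $i$ on a shortest $r$--$u$ path in $G$, and let $S$ be a breadth-first search tree of $G$ rooted at $c$. In the dual tree $S^*$, take a path $f_0,\dots,f_p$ from a face of $H$ incident to $r$ to a face incident to $u$. By Lemma~\ref{lem:tri}(a), the levels on any one face differ by at most $1$. Thus $f_0$ has a vertex below level $i$ and $f_p$ has none.

Let $f_s$ be the last face on the path with a vertex below level $i$, and let $xy$ be the edge that the path crosses from $f_s$ to $f_{s+1}$. Its ends have level at most $i$ because they lie on $f_s$, and at least $i$ because they lie on $f_{s+1}$. So $h(x)=h(y)=i$. The boundaries of $f_{s+1},\dots,f_p$, together with the chosen path from $u$ down to $c$, connect $x$ and $y$ to $c$ without going below level $i$. Lemma~\ref{lem:close} gives $\dist(c,x)\le D$ and $\dist(c,y)\le D$.

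Let $Z$ be the fundamental cycle of $xy$ with respect to $S$. It has length at most $2D+1$, and only $xy$ can be a chord. Its vertices are within distance $D$ of $c$, so their levels lie in $[i-D,i+D]$. In particular, $Z$ avoids $r$ and $u$. Since the dual of $xy$ lies on the path from $f_0$ to $f_p$ in $S^*$, these two faces are on different sides of $Z$. Hence so are $r$ and $u$.
\end{proof}

Apply Lemma~\ref{lem:across} with $i=j+2D$, which is allowed because $h(u)=m\ge k=i+2D$. The levels on $Z$ lie in $[j+D,j+3D]$, so by~\eqref{eq:levels} the cycle $Z$ is disjoint from $L_j$ and from $U_k$. These two walks contain $r$ and $u$ respectively, so they lie on different sides of $Z$. By Lemma~\ref{lem:split}(iii), each side has weight at least $n/12$. We return $W=Z$, and Lemma~\ref{lem:walk} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take the closed walk $W$ from Lemma~\ref{lem:walk}. If it uses no chord, put $W'=W$. Otherwise, let $xy$ be its chord and let $X$ be a shortest $x$--$y$ path in $G$. By Lemma~\ref{lem:close}, $X$ has length at most $D$. Cutting $W$ at $x,y$ along $X$ gives the cycle $X+xy$ and a closed walk $W'$ in $G$.

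If $\sw{X+xy}\ge n/24$, then by Lemma~\ref{lem:split}(ii) the geodesic path $X$ is a separator of balance $1/24$. It has at most $D+1=\Oh(\delta\log n)$ vertices, which gives alternative~(i).

In all remaining cases, $W'$ is a closed walk in $G$ of length at most $12D$, and $\sw{W'}\ge n/24$ by Lemma~\ref{lem:split}(i). It consists of a bounded number of paths, so its length is also $\Oh(n)$. Lemma~\ref{lem:cycle} turns it into a geodesic cycle $Y$ with $|Y|\le11\delta$. By Lemma~\ref{lem:split}(ii), $Y$ is a separator of balance
\[
\frac{\sw Y}{n}\ge\frac{2^{-11\delta}}{24\,(36\lceil\log n\rceil+1)} ,
\]
which gives alternative~(ii). As $D/\delta=\Oh(\log n)$, the total running time is $\Oh(n\log n+\delta^2n)$.\qed

\begin{remark}\label{rem:delta}
If $\delta$ is unknown, run the algorithm with $\delta'=1,2,4,\dots$ in its place, and abort each run that exceeds its time bound. Accept the first output that meets the explicit bounds above for $\delta'$, which can be checked within the same time. This happens for some $\delta'<2\delta$. The total time is $\Oh(n\log n\log(2\delta)+\delta^2n)$, still within the bound of~\cite{KMLWW}.
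\end{remark}

\section{Discussion and Open Problems}\label{sec:discussion}

Hyperbolicity entered the proof twice: in Lemma~\ref{lem:close}, at scale $\delta\log n$, and in the first phase of Lemma~\ref{lem:cycle}, at scale $\delta$. The ratio of the two scales is the factor $\log n$ in the balance of the cycle. The factor $2^{\Oh(\delta)}$ comes entirely from the second phase of Lemma~\ref{lem:cycle}. Stopping before that phase gives a closed walk of length at most $11\delta$ and balance $\Omega(1/\log n)$, which need not be geodesic.

Kisfaludi-Bak et al.~\cite{KMLWW} ask whether the geodesic cycle can be given constant balance. We have not addressed that question here.

\begin{thebibliography}{99}

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock \emph{Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{Chepoi}
V.~Chepoi, F.~F. Dragan, B.~Estellon, M.~Habib, and Y.~Vax\`es.
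\newblock Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs.
\newblock In \emph{Proc.\ SoCG 2008}, pages 59--68.

\bibitem{DG}
Y.~Dieng and C.~Gavoille.
\newblock On the tree-width of planar graphs.
\newblock \emph{Electron. Notes Discrete Math.}, 34:593--596, 2009.

\bibitem{Duj}
V.~Dujmovi\'c.
\newblock Graph layouts via layered separators.
\newblock arXiv:1302.0304, 2013.

\bibitem{Gromov}
M.~Gromov.
\newblock Hyperbolic groups.
\newblock In \emph{Essays in Group Theory}, pages 75--263. Springer, 1987.

\bibitem{HN}
S.~Har-Peled and A.~Nayyeri.
\newblock A simple algorithm for computing a cycle separator.
\newblock arXiv:1709.08122, 2017.

\bibitem{HT}
J.~Hopcroft and R.~E. Tarjan.
\newblock Efficient planarity testing.
\newblock \emph{J. ACM}, 21(4):549--568, 1974.

\bibitem{KMLWW}
S.~Kisfaludi-Bak, J.~Masa\v{r}\'ikov\'a, E.~J. van Leeuwen, B.~Walczak, and K.~W\k{e}grzycki.
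\newblock Separator theorem and algorithms for planar hyperbolic graphs.
\newblock In \emph{Proc.\ SoCG 2024}, LIPIcs 293, pages 67:1--67:17.
\newblock Numbering refers to the full version, arXiv:2310.11283.

\bibitem{KM}
P.~N. Klein and S.~Mozes.
\newblock \emph{Optimization Algorithms for Planar Graphs}.
\newblock Book draft, \url{http://planarity.org}.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
\newblock A separator theorem for planar graphs.
\newblock \emph{SIAM J. Appl. Math.}, 36:177--189, 1979.

\bibitem{MM}
J.~P. MacManus and B.~Miraftab.
\newblock Separation profiles of hyperbolic planar and apex-minor-free graphs.
\newblock arXiv:2607.07809, 2026.

\bibitem{Miller}
G.~L. Miller.
\newblock Finding small simple cycle separators for 2-connected planar graphs.
\newblock \emph{J. Comput. Syst. Sci.}, 32(3):265--279, 1986.

\bibitem{Thomassen}
C.~Thomassen.
\newblock Embeddings of graphs with no short noncontractible cycles.
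\newblock \emph{J. Combin. Theory Ser. B}, 48(2):155--177, 1990.

\bibitem{Thorup}
M.~Thorup.
\newblock Compact oracles for reachability and approximate distances in planar digraphs.
\newblock \emph{J. ACM}, 51(6):993--1024, 2004.

\end{thebibliography}

\end{document}
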